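\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oh}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Splitting thresholds for uniform bundles on generalised Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least rank of an unsplit uniform bundle on every generalised Grassmannian other than $E_7/P_7$ and $E_8/P_8$. It is always attained by a homogeneous bundle. For the two remaining varieties we improve the known bounds. We also classify the unsplit uniform bundles of minimal rank on $E_n/P_1$ and on the non-Lagrangian symplectic Grassmannians. The main tool is an inequality for morphisms to Grassmannians that comes from the moment map.
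\end{abstract}
\maketitle

\section{Introduction}
We work over $\mathbb C$. Let $X=G/P_k$ be a generalised Grassmannian of dimension at least $2$. A vector bundle on $X$ is \emph{uniform} if it has the same splitting type on all lines, and \emph{unsplit} if it is not a direct sum of line bundles. The \emph{splitting threshold} $\mu(X)$ is the largest integer such that every uniform bundle of rank at most $\mu(X)$ splits. Sato \cite{Sa} computed it for projective spaces and Guyot \cite{Gu} for Grassmannians. Further results were obtained in \cite{MOS,Pan,DFG}.

Fang, Li and Li \cite[Theorem 1.1]{FLL1} proved that $\mu(X)\ge e.d.(\mathrm{VMRT})$, the effective good divisibility of the variety of lines through a point. They showed that equality holds for the varieties in their Table 2, and classified the unsplit uniform bundles of minimal rank on most of these. In \cite[Theorem 3.11]{FLL2} they proved that uniform bundles of rank at most $2m$ on $\QQ^{2m+1}$ and $\QQ^{2m+2}$ split for $m\ge3$. This determines $\mu$ for odd quadrics and odd orthogonal Grassmannians. The case of even quadrics is still open in \cite{FZ}.

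Table \ref{T} contains every generalised Grassmannian not covered by \cite[Table 2]{FLL1}. Our main result is the following.

\begin{theorem}\label{main}
$(1)$ Let $X$ be a generalised Grassmannian other than $E_7/P_7$ and $E_8/P_8$. Then $\mu(X)$ is the number given in Table \ref{T} if $X$ occurs there, and is $e.d.(\mathrm{VMRT})$ otherwise. In all cases there is a homogeneous unsplit uniform bundle of rank $\mu(X)+1$.

$(2)$ We have $16\le\mu(E_7/P_7)\le26$ and $26\le\mu(E_8/P_8)\le55$.

$(3)$ Up to twist, the only unsplit uniform bundle of rank $2n-2$ on $E_n/P_1$ $(n=6,7,8)$ is $E_{\lambda_n}$. Up to twist and duality, the only one of rank $k$ on $SG(k,2n)$ $(2\le k<n)$ is the tautological bundle.
\end{theorem}

\begin{table}[h]
\begin{tabular}{|l|c|c|}\hline
$X$ & lower bound from \cite{FLL1,FLL2} & $\mu(X)$\\ \hline
$\QQ^N$, $N\ge7$ odd & $N-1$ & $N-1$\\
$\QQ^N$, $N\ge8$ even & $N-2$ & $N-1$\\
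$OG(k,2k+N)$, $k\ge2$, $N\ge7$ odd & $\min(k,N)-1$ & $\min(k,N)-1$\\
$OG(k,2k+N)$, $k\ge2$, $N\ge8$ even & $\min(k,N-1)-1$ & $\min(k,N)-1$\\
$SG(k,2n)$, $2\le k<n$ & $\min(k-1,2n-2k)$ & $k-1$\\
$E_6/P_1\cong E_6/P_6$ & $7$ & $9$\\
$E_7/P_1$ & $9$ & $11$\\
$E_8/P_1$ & $11$ & $13$\\
$F_4/P_3$ & $1$ & $1$\\
$F_4/P_4$ & $6$ & $9$\\ \hline
$E_7/P_7$ & $12$ & between $16$ and $26$\\
$E_8/P_8$ & $19$ & between $26$ and $55$\\ \hline
\end{tabular}
\medskip
\caption{}\label{T}
\end{table}

We expect the upper bounds in $(2)$ to be the true values, but we cannot prove this.

Part $(1)$ also settles a question left open by Fang and Zhou. They proved that the largest rank up to which all uniform bundles on $\QQ^{2m}$ are homogeneous is $2m-2$ or $2m-1$ \cite[Theorem 1.3]{FZ}. For $m\ge4$ it is therefore $2m-1$.

The proof rests on three ideas.

$(1)$ A uniform bundle gives morphisms from the VMRT to Grassmannians, and Tango's argument \cite{Ta} restricts them through their Chern classes. We sharpen this by showing that certain subvarieties of the VMRT lie in fibres of the moment map (Proposition \ref{moment}).

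$(2)$ For spinor varieties the resulting bound is not sufficient, but the few morphisms that survive have rigid Chern classes. The differential geometry used here is a case of Schur rigidity \cite{Ho}.

$(3)$ These Chern classes violate the rank conditions on the variety of lines. This use of Chern polynomials goes back to \cite{EHS,Gu}. Related formulas on $\PP^n$ appear in \cite{DGZ}.

Section 2 studies morphisms to Grassmannians. Section 3 proves parts $(1)$ and $(2)$ of Theorem \ref{main}, and Section 4 proves part $(3)$.

\medskip
\textbf{Notation.} We use Bourbaki's numbering, and $E_\lambda$ is the irreducible homogeneous bundle of highest weight $\lambda$. Projectivisations parametrise lines. Cohomology has rational coefficients, degrees are complex codimensions, and $h$ is the hyperplane class. We write $\Sigma_j$ for the complete symmetric polynomial of degree $j$. The number $e.d.(C)$ is the largest $s$ such that two non-zero effective classes on $C$ whose degrees add up to at most $s$ have non-zero product. For the VMRTs and their effective good divisibilities we refer to \cite[Table 1]{FLL1}.

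\section{Morphisms to Grassmannians and the moment map}
Let $C$ be a smooth irreducible projective variety of dimension $d$, and let $\psi:C\to Gr(k,V)$ be a non-constant morphism. It gives an exact sequence
\[0\to F\to V\otimes\oh_C\to Q\to0\]
and a differential $\theta:T_C\to \mathcal Hom(F,Q)$. Put
\[\alpha=\max\{j: c_j(F)\ne0\},\qquad\beta=\max\{j: c_j(Q)\neq0\}.\]
Both numbers are positive and $\alpha+\beta\le\dim V$. Passing to the dual morphism, given by $Q^\vee\subset V^\vee\otimes\oh_C$, exchanges them. The top term of $c(F)c(Q)=1$ gives
\begin{equation}\label{tango}
c_\alpha(F^\vee)\,c_\beta(Q)=0,\qquad\text{hence}\qquad\alpha+\beta>e.d.(C).
\end{equation}
For $c\in C$, $e\in F_c$ and $f\in Q_c^\vee$, define $\omega(e,f)\in T^*_cC$ by $w\mapsto f(\theta(w)e)$. Set
\[A_e=\omega(e,Q_c^\vee),\qquad A_f=\omega(F_c,f).\]
Let $W$ be the image of $\pi:\PP(F)\to\PP(V)$. The fibre over $[e]\in W$ is $Z_e=\{c:e\in F_c\}$.

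\begin{lemma}\label{fibres}
For general $(c,e,f)$ we have $\dim A_e=\beta$ and $\dim A_f=\alpha$. Moreover $\dim W=k-1+\beta$. For general $[e]\in W$, the subvariety $Z_e$ is smooth with conormal spaces $A_e$, and
\[c_\beta(Q)=\deg W\cdot[Z_e],\qquad c(Q)|_{Z_e}=c(N_{Z_e/C}).\]
\end{lemma}
\begin{proof}
The image of $d\pi$ at $(c,[e])$ is $(F_c+\theta(T_cC)e)/e$. So $\dim W=k-1+\beta'$, where $\beta'$ is the general value of $\dim A_e$. The push-forward of $\pi^*h^{k-1+j}$ to $C$ is $c_j(Q)$. It vanishes for $j>\beta'$, and equals $\deg W\cdot[Z_e]\ne0$ for $j=\beta'$. Thus $\beta'=\beta$, and the statement on $A_f$ follows by duality.

By generic smoothness $Z_e$ is smooth, and $\theta(\cdot)e$ identifies $N_{Z_e/C}$ with $\widehat T/F$, where $\widehat T\subset V$ is the affine tangent space of $W$ at $[e]$. The quotient of $Q|_{Z_e}$ by this subbundle is the trivial bundle $V/\widehat T$.
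\end{proof}

Let $\kappa:T^*C\to H^0(C,T_C)^\vee$ be the moment map, which evaluates a covector on the global vector fields.

\begin{proposition}\label{moment}
For general $(c,e,f)$, the fibre of $\kappa$ through $\omega(e,f)$ has dimension at least $d+1-\alpha-\beta$.
\end{proposition}
\begin{proof}
Let $J$ be the total space of $F\oplus Q^\vee$, and let $j:J\to V\times V^\vee$ be the natural map. The kernel of $dj$ at $(c,e,f)$ is isomorphic to
\[\{w\in T_cC:\ \theta(w)e=0,\ f\circ\theta(w)=0\},\]
which is the annihilator of $A_e+A_f$. At a general point, $A_e$ and $A_f$ share the non-zero covector $\omega(e,f)$. Hence the fibre of $j$ through that point has a component $Z$ through $c$ of dimension at least $d-(\alpha+\beta-1)$.

Now $Z$ is a closed subvariety of $C$, and $\omega(e,f)$ is a regular section of $T^*C$ over $Z$. Its composition with $\kappa$ maps a projective variety to a vector space, so it is constant.
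\end{proof}

\begin{proposition}\label{exc}
If $C=E_6/P_1$, then $\alpha+\beta\ge17$. If $C=E_7/P_7$, then $\alpha+\beta\ge27$.
\end{proposition}
\begin{proof}
The orbits of non-zero covectors are classified by their rank, and a covector of rank $j$ is conjugate to a sum of root vectors for $j$ orthogonal roots \cite{RRS}. So $\kappa$ maps the orbit of rank $j$ onto a nilpotent orbit of type $jA_1$.

For $E_6/P_1$ the orbits in $T^*C$ have dimensions $27,32$, and their images have dimensions $22,32$. For $E_7/P_7$ these numbers are $44,53,54$ and $34,52,54$ (see \cite[\S8.4]{CM}). The fibres of $\kappa$ therefore have dimensions $5,0$ in the first case and $10,1,0$ in the second.

Suppose that the asserted inequality fails. By Proposition \ref{moment}, all $\omega(e,f)$ have rank at most one, and $\alpha+\beta$ is at least $12$, respectively $18$. The covectors of rank one form the cone over $OG(5,10)$, respectively $E_6/P_1$. This cone contains no vector space of dimension greater than $5$, respectively $6$. It contains $A_e$ and $A_f$, so $\alpha+\beta$ is at most $10$, respectively $12$. This is a contradiction.
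\end{proof}

In particular, every morphism from the Cayley plane to $Gr(k,N)$ with $N\le16$ is constant. This is sharp, because the Cayley plane has a finite morphism to $\PP^{16}$.

\subsection{Spinor varieties}
Let $m\ge5$. Let $\Sp_m=OG(m,2m)$ be the spinor variety and $\cS$ its tautological bundle, so that $T^*\Sp_m=\Lambda^2\cS$. The Schubert classes $\sigma_\lambda$ are indexed by strict partitions with parts at most $m-1$. We have
\[c(\cS^\vee)=1+2\sigma_1+\dots+2\sigma_{m-1},\qquad c(\cS)c(\cS^\vee)=1,\qquad\sigma_{m-1}^2=0 .\]
For an isotropic vector $u\ne0$, put $Y_u=\{c:u\in\cS_c\}\cong OG(m-1,2m-2)$. Its class is $\sigma_{m-1}$ and its normal bundle is $(\cS/u)^\vee$. The kernel of the restriction of cohomology to $Y_u$ is spanned by the $\sigma_\lambda$ with $\lambda_1=m-1$.

\begin{lemma}\label{rigid}
Let $Z\subset\Sp_m$ be irreducible of dimension at least $\binom{m-1}2-1$. Assume that its conormal space at a general point $c$ contains $u\wedge\cS_c$ for some non-zero $u\in\cS_c$. Then $Z$ lies in one of the varieties $Y_u$.
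\end{lemma}
\begin{proof}
The space $T=T_cZ$ consists of skew forms on $\cS_c$ that kill $u$. As $\dim T>\binom{m-2}2$, their common kernel is the line spanned by $u$. So $u$ can be chosen holomorphically near $c$.

Take local coordinates on $Z$. Write $\cS$ as the graph of a skew matrix $B$, and $u=(v,Bv)$. The hypothesis says that $(\partial_iB)v=0$, and differentiating gives $(\partial_iB)\partial_jv=(\partial_jB)\partial_iv$. Define $\phi:T\to\cS_c/u$ by $\phi(\partial_i)=\partial_iv \bmod v$. Then every form in $\ker\phi$ kills the image of $\phi$. If $\phi$ has rank $t$ with $1\le t\le m-1$, we get
\[\dim T\le t+\binom{m-1-t}{2}\le\binom{m-1}2-2,\]
a contradiction. So $\phi=0$, and after rescaling $v$ is constant. Then $Bv$ is constant too.
\end{proof}

\begin{proposition}\label{spinor}
Let $C=\Sp_m$ and assume $\alpha+\beta\le2m$. Then $\alpha=\beta=m-1$ and $c(Q)=c(F^\vee)=c(\cS^\vee)$. All $\omega(e,f)$ are decomposable, and the components of a general $Z_e$ are of the form $Y_u$.
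\end{proposition}
\begin{proof}
The map $\kappa$ is given by the inclusions $\Lambda^2\cS_c\subset\Lambda^2\mathbb C^{2m}$. Its fibre over a bivector of rank $2j$ consists of those $c$ for which $\cS_c$ contains the support of the bivector. It has dimension $\binom{m-2j}2$.

If a general $\omega(e,f)$ had rank at least $4$, Proposition \ref{moment} would give $\alpha+\beta\ge4m-9>2m$. So all $\omega(e,f)$ are decomposable, and the same proposition gives $\alpha+\beta\ge2m-2$. A vector space of decomposable bivectors lies in some $u\wedge\cS_c$ or in some $\Lambda^2\mathbb C^3$. Hence $\alpha=\beta=m-1$, and the general $A_e$ and $A_f$ are of the form $u\wedge\cS_c$.

By Lemmas \ref{fibres} and \ref{rigid}, each component of $Z_e$ is some $Y_u$, and $c(Q)$ agrees with $c(\cS^\vee)$ on it. Therefore $c(Q)=c(\cS^\vee)+\tau\sigma_{m-1}$ for some $\tau\in\QQ$, and
\[c(F)=c(\cS)-\tau\sigma_{m-1}c(\cS)^2 .\]
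The term of degree $m$ is $4\tau\sigma_{m-1,1}$. Since $\alpha=m-1$, we get $\tau=0$.
\end{proof}

\subsection{The hyperplane section of $\Sp_5$}
Let $C\subset\Sp_5\subset\PP^{15}$ be a smooth hyperplane section. The dual variety of $\Sp_5$ is another copy of $\Sp_5$, and $\mathrm{Spin}_{10}$ is transitive on its complement. The quadric $Y_u\cong\QQ^6$ lies in $C$ exactly when $u$ annihilates the non-pure spinor defining $C$. This happens for only one $[u]$.

\begin{proposition}\label{section}
For this $C$, assume $\beta\le\alpha$ and $\alpha+\beta\le9$. Then one of the following holds:

$(1)$ $\alpha=\beta=4$ and $c(Q)=c(F^\vee)=c(\cS^\vee)|_C$;

$(2)$ $(\alpha,\beta)=(6,3)$ and $c_3(Q)$ is a positive multiple of $\sigma_{2,1}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the top Chern classes.} Restriction from $\Sp_5$ to $C$ is bijective in degrees at most $4$ by the Lefschetz theorem. It is also bijective in degrees $5$ and $6$: there multiplication by $h$ is injective on $H^\bullet(\Sp_5)$, and both sides have dimension $2$.

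A Schubert variety of dimension at most $6$ spans at most a $\PP^9$. The hyperplanes containing it are not all tangent, since $\Sp_5$ contains no $\PP^5$. So it has a translate inside $C$. It follows that the Chern classes of $Q$ and $F^\vee$ of degree at most $6$ are non-negative combinations of the $\sigma_\lambda$.

If $\beta\le2$, then $c(Q)$ and $c(F)$ are polynomials in $h$. This contradicts \eqref{tango}, because $h^9\neq0$. Hence $3\le\beta\le\alpha\le6$. By \eqref{tango} and positivity, $\sigma_\lambda\sigma_\nu=0$ on $\Sp_5$ whenever $\sigma_\lambda$ occurs in $c_\beta(Q)$ and $\sigma_\nu$ occurs in $c_\alpha(F^\vee)$.

Such a product vanishes exactly when $\lambda$ is not contained in the partition whose parts are the elements of $\{1,2,3,4\}$ missing from $\nu$. For $3\le|\lambda|\le|\nu|$ and $|\lambda|+|\nu|\le9$, this leaves
\[(\lambda,\nu)=((4),(4)),\quad((4),(4,1)),\quad((2,1),(3,2,1)).\]
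The last pair gives $(2)$. From now on $\beta=4$, $\alpha\le5$, and $c_4(Q)$ is a multiple of $\sigma_4$.

\emph{Step 2: the varieties $Z_e$.} Let $Z$ be a component of a general $Z_e$. It is a smooth fivefold. Since $\sigma_4^2=0$, Kleiman's theorem shows that $Z$ misses a general $Y_u$. So the map $\PP(\cS|_Z)\to\QQ^8$ is not dominant.

Let $N\subset\Lambda^2\cS_c$ be the conormal space of $Z$ in $\Sp_5$ at a general point. It has dimension $5$. The differential of the above map is not surjective, which means that for general $u\in\cS_c$ there is $v$ with $0\ne u\wedge v\in N$. So $\PP(N)\cap Gr(2,\cS_c)$ has a component whose lines cover $\PP(\cS_c)=\PP^4$. This component has dimension at least $3$.

As $Gr(2,5)$ is cut out by quadrics and contains no $\PP^4$, the component is a $\PP^3$ or a quadric threefold. An irreducible quadric threefold in $Gr(2,5)$ lies in a $Gr(2,4)$, whose lines do not cover $\PP^4$. So the component is a $\PP^3$, and hence is $\PP(u\wedge\cS_c)$ for some $u$.

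By Lemma \ref{rigid}, $Z$ lies in some $Y_u$. Since $Z$ passes through a general point of $C$, this $Y_u$ is not contained in $C$. Thus $Z=Y_u\cap C\cong\QQ^5$, its class in $C$ is $\sigma_4$, and $c(Q)|_Z=c(\cS^\vee)|_Z$ by Lemma \ref{fibres}.

\emph{Step 3: the total Chern class.} In degrees at most $4$, the kernel of restriction to $Z$ is spanned by $w=\sigma_3-\sigma_{2,1}$ and $hw=\sigma_4$. So
\[c(Q)=c(\cS^\vee)+w(\tau+\tau'h)\]
for some $\tau,\tau'\in\QQ$. On $C$ we have $hw^2=0$, because $h^3w^2=h\sigma_4^2=0$ and the cohomology in degree $7$ is spanned by $h^7$. In degrees $7$ and $8$, therefore, $c(F)=c(Q)^{-1}$ agrees with $-w(\tau+\tau'h)c(\cS)^2$.

Classes of degree $4$ and $5$ are divisible by $h$, and $hw=[Z]$. So these two terms depend only on
\[c(\cS)^2|_Z=(1-2h+2h^2-h^3)^2=1-4h+8h^2-10h^3+8h^4-4h^5 .\]
They are $-(8\tau-10\tau')wh^4$ and $-(-4\tau+8\tau')wh^5$. Both vanish because $\alpha\le5$, and $wh^5\ne0$. Hence $\tau=\tau'=0$.
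\end{proof}

\section{Uniform bundles on a generalised Grassmannian}
Let $\mathcal M$ be the variety of all lines on $X$, and let $p:\mathcal U\to X$ and $q:\mathcal U\to\mathcal M$ be the universal family. The VMRT at a point $z\in X$ is $C=C_z=p^{-1}(z)$.

Let $E$ be a uniform bundle of rank $r$, with distinct degrees $a_1>\dots>a_s$ of multiplicities $l_1,\dots,l_s$. Let $0=F_0\subset F_1\subset\dots\subset F_s=p^*E$ be its relative Harder--Narasimhan filtration. For $0<i<s$, the restriction of $F_i$ to $C_z$ defines a morphism $\psi_i$ from $C_z$ to a Grassmannian of subspaces of $E_z$. When $\psi_i$ is non-constant, we write $\alpha_i,\beta_i$ for its invariants from Section 2.

We call $E$ \emph{minimal} if it is unsplit of rank $\mu(X)+1$. The next lemma combines the reduction used in \cite[\S3]{FLL1} with the argument of Grauert and M\"ulich (see \cite{OSS}). For similar bounds see \cite{GGK,DGZ}.

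\begin{lemma}\label{minimal}
Let $E$ be minimal. Then $s\ge2$. For all $z$ and all $0<i<s$, the morphism $\psi_i$ is non-constant, and
\[a_i-a_{i+1}=1,\qquad\alpha_i\le l_i,\qquad\beta_i\le l_{i+1}.\]
\end{lemma}
\begin{proof}
A bundle that is trivial on all lines is trivial \cite[Proposition 1.2]{AW}, so $s\ge2$.

Suppose that $\psi_i$ is constant for one $z$. Then $\det F_i$ is numerically trivial on every fibre of $p$, so $\psi_i$ is constant for all $z$. Hence $F_i=p^*E'$ for a subbundle $E'\subset E$. Both $E'$ and $E/E'$ are uniform of smaller rank, so they split. As line bundles on $X$ have no $H^1$, the bundle $E$ splits, a contradiction.

The normal bundle of a line is globally generated and embeds in a sum of copies of $\oh(1)$. It follows that the relative tangent bundle $T_p$ is a sum of copies of $\oh(-1)$ on each fibre of $q$. The differentials of the $\psi_i$ form a non-zero map $\theta:T_p\otimes F_i\to p^*E/F_i$. Comparing degrees on the fibres of $q$, we see that $\theta$ kills $T_p\otimes F_{i-1}$, that it takes values in $F_{i+1}/F_i$, and that $a_i-a_{i+1}=1$. The bounds now follow from Lemma \ref{fibres}.
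\end{proof}

When $s=2$ and $a_1-a_2=1$, we twist $E$ so that its type is $(0^a,(-1)^b)$. There are then bundles $G_1,G_2$ on $\mathcal M$, of ranks $a,b$, and an exact sequence
\begin{equation}\label{HN}
0\to F=q^*G_1\to p^*E\to Q=q^*G_2\otimes p^*\oh(-1)\to0 .
\end{equation}
Replacing $E$ by $E^\vee(-1)$ exchanges $a$ with $b$, and $F|_C$ with $Q^\vee|_C$.

\begin{lemma}\label{Pm}
Let $E$ be uniform of type $(0^a,(-1)^b)$ on $\PP^m$, where $m\ge2$, so that $C=\PP^{m-1}$.

$(1)$ If $c(Q|_C)=(1+h)/(1-h)$, then $b\ge m$.

$(2)$ If $m=5$, $b=3$ and $c(Q|_C)=1+c_1h+c_2h^2$ with $c_1>0$, then $c_1^2\ge4c_2$.
\end{lemma}
\begin{proof}
Let $S$ be the tautological bundle on $\mathcal M=Gr(2,m+1)$. Let $x=p^*h$ and $y$ be the Chern roots of $q^*S^\vee$. On $C$ we have $x=0$ and $y=h$. The push-forward $q_*$ sends $g(x)$ to $\partial g=(g(x)-g(y))/(x-y)$.

Write $\ch E=\Phi(x)$ and $\ch Q|_C=\Psi(h)$. Applying $q_*$ to $\Phi(x)=\ch G_1+e^{-x}\ch G_2$ gives $\ch G_2=\partial\Phi/\partial(e^{-x})$, where the denominator is a unit. Restricting this to $C$ gives $\Phi(x)-\Phi(0)\equiv(e^{-x}-1)\Psi(x)$ modulo $x^{m+1}$. Hence
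\begin{equation}\label{chG}
\ch G_2=\frac{\partial\big((e^{-x}-1)\Psi(x)\big)}{\partial(e^{-x})} .
\end{equation}
Adding a constant to $\Psi$ only adds the same constant to $\ch G_2$. So $c(Q|_C)$ determines $c(G_2)$.

$(1)$ For the bundle $\Omega(1)\oplus T(-2)$ we have $G_2=\det S^\vee\oplus(\oh^{m+1}/S)$, so
\[c(G_2)=\frac{1+x+y}{(1-x)(1-y)} .\]
This restricts to $(1+h)/(1-h)$ on $C$. The same formula therefore holds for $E$. Its term of degree $m$ is the non-zero Schubert class $\sigma_{m-1,1}$ of $Gr(2,m+1)$, so $b\ge m$.

$(2)$ Write $c(Q|_C)=(1+\rho_1h)(1+\rho_2h)$. In degrees at most $4$ there are no relations in $H^\bullet(Gr(2,6))$, so we may put $y=-x$ in \eqref{chG}. A summand $e^{\rho x}$ of $\Psi$ contributes
\[\frac{\cosh((\rho-\frac12)x)}{\cosh(x/2)}=1+t\,\frac{x^2}{2}+t(t-1)\frac{x^4}{24}+\cdots,\qquad t=\rho^2-\rho .\]
Put $t_i=\rho_i^2-\rho_i$. By Newton's formula, the condition $c_4(G_2)=0$ becomes
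\[(t_1+t_2)^2=2t_1(t_1-1)+2t_2(t_2-1),\]
that is, $(t_1-t_2)^2=2(t_1+t_2)$. With $\Delta=c_1^2-4c_2$ this reads
\[c_1(c_1-2)(\Delta-1)=0 .\]
If $\Delta=1$ we are done. If $c_1=2$, the globally generated bundle $F^\vee|_C$ has third and fourth Chern numbers $8-4c_2$ and $16-12c_2+c_2^2$. Both are non-negative and $c_2$ is an integer, so $c_2\le1$.
\end{proof}

\subsection{The classical cases}

\begin{proposition}\label{quadric}
For $m\ge4$, every uniform bundle of rank at most $2m-1$ on $\QQ^{2m}$ splits.
\end{proposition}
\begin{proof}
Suppose that a minimal $E$ has rank $r\le2m-1$. Here $C=\QQ^{2m-2}$ and $e.d.(C)=2m-3$. So $l_i+l_{i+1}\ge2m-2$ by \eqref{tango} and Lemma \ref{minimal}. If $s\ge3$, this forces $l_1=1$. Then $c(F_1|_C)^{-1}$ has degree $2m-2$, so $l_2\ge2m-2$ and $r\ge2m$. Hence $s=2$.

In \eqref{HN} we have $c_1(G_1)\ne0$, and we use nothing else about $E$. Adding trivial summands and dualising if necessary, we may assume $a+b=2m-1$ and $a\ge m>b$.

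By \cite[Lemma 2.2]{FLL1}, in degrees below $2m$ we have
\[H^\bullet(\mathcal U)=\QQ[x,y]\oplus\eta\,\QQ[x,y]/(xy),\qquad\deg\eta=m-1,\qquad\eta^2=(-1)^{m-1}\Sigma_{m-1}(x^2,y^2),\]
where $x=p^*h$. The classes from $X$ are spanned by $y\eta$ and the powers of $x$. The classes from $\mathcal M$ are generated by $x+y$, $xy$ and $\eta$.

Write the Chern polynomials $T^{\mathrm{rk}}+c_1T^{\mathrm{rk}-1}+\cdots$ of $E$, $G_1$ and $G_2$ as
\[P(T,x)+\delta\,y\eta\,T^{m-1},\qquad A(T)+\eta L(T),\qquad B(T)+\gamma\eta .\]
Here $A,B,L$ have coefficients symmetric in $x,y$, and $\gamma,\delta\in\QQ$, with $\gamma=0$ unless $b=m-1$. Whitney's formula gives
\begin{align}
P(T,x)&=A(T)B(T-x)+(-1)^{m-1}\gamma\,\Sigma_{m-1}(x^2,y^2)L(T),\label{even}\\
\delta\,yT^{m-1}&\equiv\gamma A(T)+L(T)B(T-x)\pmod{xy}.\label{odd}
\end{align}
If $\gamma=0$, then $A$ divides $P(T,x)$ and so does not involve $y$. Being symmetric, it equals $T^a$. This contradicts $c_1(G_1)\neq0$. So $\gamma\ne0$, $a=m$, $b=m-1$, and $L$ has degree at most one.

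Let $\bar A,\bar B,\bar L\in\QQ[T]$ be the specialisations at $(x,y)=(1,0)$. By symmetry they are also the specialisations at $(0,1)$. At these two points \eqref{odd} gives
\[\gamma\bar A(T)+\bar L(T)\bar B(T-1)=0,\qquad\gamma\bar A(T)+\bar L(T)\bar B(T)=\delta T^{m-1}.\]
The first equation shows that $\bar L$ is linear with leading coefficient $-\gamma$. Subtracting the two equations then gives
\[\bar L=-\gamma T,\qquad\bar B(T)-\bar B(T-1)=bT^{b-1},\qquad\bar A(T)=T\bar B(T-1).\]
Now \eqref{even} at $(0,1)$ becomes $\bar B(T)\bar B(T-1)=T^{2b}+(-1)^b\gamma^2$. Hence $D=\bar B(T)+\bar B(T-1)$ satisfies
\[D^2=4T^{2b}+b^2T^{2b-2}+4(-1)^b\gamma^2 .\]
So $D(0)\ne0$, and $T^{2b-3}$ divides $DD'$, hence $D'$. But $D'$ has degree $b-1$, and $b-1<2b-3$ because $b\ge3$. This is a contradiction.
\end{proof}

Together with \cite[Theorem 3.11]{FLL2} for odd $N$, this gives $\mu(\QQ^N)\ge N-1$ for all $N\ge7$.

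\begin{proposition}\label{isotropic}
$(1)$ If $k\ge2$ and $N\ge7$, then $\mu(OG(k,2k+N))\ge\min(k,N)-1$.

$(2)$ Let $X=SG(k,2n)$ with $2\le k<n$. A minimal bundle of rank at most $k$ is unsplit on each $\PP^k=Gr(k,B)\subset X$, where $B$ is isotropic of dimension $k+1$. In particular $\mu(X)\ge k-1$.
\end{proposition}
\begin{proof}
$(1)$ Here $C=\PP^{k-1}\times\QQ^{N-2}$. The two factors are the VMRTs of subvarieties $\PP^k$ and $\QQ^N$ of $X$. A uniform bundle of rank below $\min(k,N)$ splits on both subvarieties. So $\psi_1$ is constant along both factors, and the bundle is not minimal by Lemma \ref{minimal}.

$(2)$ The lines through $[S]\in X$ are the pairs $A\subset S\subset B\subset A^\perp$ with $\dim A=k-1$ and $\dim B=k+1$. The map $\varepsilon:(A,B)\mapsto B/S$ is the blow-up of $\PP^{2n-k-1}$ along $\PP(S^\perp/S)$. Its non-trivial fibres are the VMRTs of the spaces $Gr(k,B)$ with $B$ isotropic.

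If $E$ splits on one of these spaces, then $\psi_1$ contracts one such fibre. It then contracts all of them, since they are numerically equivalent, and so it factors through $\PP^{2n-k-1}$. By \eqref{tango}, $r\ge2n-k>k$, a contradiction. The last assertion follows from $\mu(\PP^k)=k-1$.
\end{proof}

\subsection{The exceptional cases}

\begin{proposition}\label{En}
Let $X=E_n/P_1$ and $m=n-1$. A minimal bundle of rank at most $2m$ has type $(0^m,(-1)^m)$ up to twist. In particular $\mu(X)\ge2m-1$.
\end{proposition}
\begin{proof}
Here $C=\Sp_m$, and Proposition \ref{spinor} applies to every $\psi_i$. By Lemma \ref{minimal}, all $l_i$ are at least $m-1$. Since $3(m-1)>2m$, we have $s=2$.

The nodes $1,3,4,\dots,n$ give a linear space $\PP^m\subset X$. Its VMRT is a linear $\PP^{m-1}\subset\Sp_m$, on which $\sigma_i$ restricts to $h^i$. So both $c(Q)$ and $c(F^\vee)$ restrict to $(1+h)/(1-h)$. Lemma \ref{Pm}$(1)$, applied to $E$ and to $E^\vee(-1)$, gives $a,b\ge m$.
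\end{proof}

\begin{proposition}\label{F4}
Every uniform bundle of rank at most $9$ on $F_4/P_4$ splits.
\end{proposition}
\begin{proof}
Here $C$ is a smooth hyperplane section of $\Sp_5$. The nodes $2,3,4$ give a linear space $\PP^5\subset X$, whose VMRT is a linear $\PP^4\subset C$.

Suppose that a minimal $E$ has rank at most $9$. By Proposition \ref{section} and Lemma \ref{minimal}, we have $l_i\ge3$ and $l_i+l_{i+1}\ge8$. So $s=2$, and after dualising we may assume $\beta\le\alpha$.

In case $(1)$ of Proposition \ref{section}, Lemma \ref{Pm}$(1)$ gives $a,b\ge5$, which is impossible.

In case $(2)$ we have $(a,b)=(6,3)$ and $c(Q|_C)=1+c_1h+c_2h^2+t\sigma_{2,1}$, with $c_1,t>0$ and $c_2\ge0$. The class $\sigma_{2,1}$ vanishes on $\PP^4$. By Lemma \ref{Pm}$(2)$,
\[1+c_1h+c_2h^2=(1+\rho_1h)(1+\rho_2h)\]
with real numbers $\rho_1>0$ and $\rho_2\ge0$. Then
\[c(F^\vee|_C)=\sum_{j\ge0}\frac{(t\sigma_{2,1})^j}{\big((1-\rho_1h)(1-\rho_2h)\big)^{j+1}} .\]
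Every term of degree $9$ in this expansion is non-negative, and one of them is $\rho_1^9h^9>0$. This contradicts $\alpha=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)$ and $(2)$]
For varieties outside Table \ref{T} the statement is \cite[Theorem 1.1]{FLL1}.

The VMRTs of $E_7/P_7$ and $E_8/P_8$ are $E_6/P_1$ and $E_7/P_7$. By Lemma \ref{minimal} and Proposition \ref{exc}, a minimal bundle on them has rank at least $17$, respectively $27$. The bound $\mu(F_4/P_3)\ge1$ is trivial, and the other lower bounds were proved above.

It remains to give examples. Irreducible homogeneous bundles are stable, so they are unsplit when their rank is greater than one. If the marked root is long, $G$ is transitive on lines \cite[Theorem 4.3]{LM}, so they are also uniform. We take:
\begin{itemize}
\item the tangent bundle on $\QQ^N$;
\item the bundles $S$ and $S^\perp/S$, of ranks $k$ and $N$, on $OG(k,2k+N)$;
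\item $E_{\lambda_n}$, of rank $2n-2$, on $E_n/P_1$;
\item $E_{\lambda_1}$, of rank $27$, on $E_7/P_7$, and $E_{\lambda_7}$, of rank $56$, on $E_8/P_8$.
\end{itemize}
On $SG(k,2n)$ and $F_4/P_3$ we take $E_{\lambda_1}$ and $E_{\lambda_4}$, of ranks $k$ and $2$. They are globally generated with determinant $\oh(1)$, so they have type $(1,0,\dots,0)$ on every line.

Finally, $F_4/P_4$ is a hyperplane section of $E_6/P_1$. The restriction of $E_{\lambda_6}$ to it is homogeneous and uniform of rank $10$. Its morphism $\psi_1$ is the restriction of a finite morphism on $\Sp_5$. So $\psi_1$ is non-constant and the bundle is unsplit.
\end{proof}

\section{Unsplit uniform bundles of minimal rank}
We use the following consequence of base change \cite[Lemma 4.1]{FLL1}. If two bundles on $\mathcal U$ have isomorphic and simple restrictions to every fibre of $p$, then they differ by a line bundle pulled back from $X$.

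\subsection{Symplectic Grassmannians}
Let $E$ be unsplit and uniform of rank $k$ on $SG(k,2n)$, where $2\le k<n$. By Proposition \ref{isotropic}$(2)$ it is unsplit on $\PP^k$. By \cite{EHS}, an unsplit uniform bundle of rank $k$ on $\PP^k$ is a twist of the tangent or cotangent bundle. After twisting and dualising, we may assume $E|_{\PP^k}\cong\Omega(1)$.

Then $Q$ in \eqref{HN} is a line bundle, of degree one on the non-trivial fibres of $\varepsilon$. On $C$ it is generated by $k$ sections, and $\dim C=2n-k-1\geq k$. So $Q|_C$ is nef but not big. The nef cone of $C$ is spanned by the big class $\varepsilon^*h$ and the pull-back of $h$ under the projection $C\to\PP^{k-1}$, $(A,B)\mapsto A$. Hence $Q|_C$ is the pull-back of $\oh_{\PP^{k-1}}(1)$, and $E_z\to H^0(C_z,Q)$ is bijective.

Thus $E=p_*Q$, and $Q$ is unique up to a line bundle from $X$. So $E$ is a twist of the tautological bundle.

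\subsection{The varieties $E_n/P_1$}
Let $m=n-1$. We call a morphism $\psi:\Sp_m\to Gr(m,V)$, where $\dim V=2m$, \emph{standard} if it is an isomorphism onto a family of maximal isotropic subspaces for a non-degenerate quadratic form on $V$. In that case $F\cong\cS$, $Q\cong\cS^\vee$ and $\omega(e,f)=e\wedge f$.

\begin{lemma}\label{standard}
If $\psi:\Sp_m\to Gr(m,2m)$ is non-constant and $H^0(F)=H^0(Q^\vee)=0$, then $\psi$ is standard.
\end{lemma}
\begin{proof}
Proposition \ref{spinor} applies to $\psi$. We first claim that, at a general point $c$, any $e\in F_c$ with $\dim A_e\le m-3$ has $A_e=0$.

For general $e_0$ and $f$, write $A_{e_0}=u\wedge\cS_c$ and $A_f=u'(f)\wedge\cS_c$. Since $\psi$ is finite, the values of $\omega$ span $\Lambda^2\cS_c$. So $u$ and $u'(f)$ are independent, and $\omega(e_0,f)$ is proportional to $u\wedge u'(f)$. As $\dim A_{e_0}=m-1$, the vectors $u'(f)$ span a space of dimension at least $m-1$. If $A_e\ne0$, then a general $u'(f)$ divides the non-zero element $\omega(e,f)$ of $A_e$. But the supports of the elements of $A_e$ span a space of dimension at most $\max(3,m-2)=m-2$. This proves the claim.

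By Lemma \ref{fibres}, $W\subset\PP^{2m-1}$ is a hypersurface and $\deg W\cdot[Z_e]=2\sigma_{m-1}$. It is not a hyperplane, because $H^0(Q^\vee)=0$. So $W$ is an irreducible quadric. Let $V_0\subset V$ be its kernel and let $j=\dim V_0$. If $j=0$, then $\psi$ is a morphism from $\Sp_m$ to a copy of $\Sp_m$ which preserves the hyperplane class. Hence it is standard.

Suppose $j>0$. Let $K=F\cap(V_0\otimes\oh)$, and let $t\ge1$ be the rank of $F/K$. Since $F/K$ is isotropic in $V/V_0$, we have $2t\le2m-j$, so $K\ne0$. We show that $K$ is constant, which contradicts $H^0(F)=0$.

If $F/K$ is maximal isotropic, its degree on a general line is even. It is negative because $W$ is not linear. As $F$ has degree $-2$, the subsheaf $K$ of a trivial bundle has non-negative degree. So it is constant.

Otherwise $2t+2\le2m-j$. The derivatives of local sections of $K$ lie in $V_0$. So for general $c$ and $e\in K_c$,
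\[\dim A_e\le\dim V_0/K_c=j-m+t\le m-3 .\]
By the claim $A_e=0$. The derivatives therefore lie in $F\cap V_0=K$, and $K$ is again constant.
\end{proof}

Let $E$ be unsplit and uniform of rank $2m$ on $X=E_n/P_1$. By Proposition \ref{En} we may assume that its type is $(0^m,(-1)^m)$. Both sides of $\theta:F\to Q\otimes T_p^\vee$ are trivial on the fibres of $q$, so $\theta$ is pulled back from $\mathcal M$.

If $\psi_1$ is standard at $z$, then the pairing $\omega$ has zero left and right kernel at every line through $z$. If it is not standard, then by Lemma \ref{standard} one of these kernels is non-zero at every line through $z$. Any two points of $X$ are joined by a chain of lines. Hence $\psi_1$ is standard either at all points or at none.

Suppose that it is nowhere standard. After dualising, we may assume $H^0(C_z,F)\ne0$ for all $z$. Since $\alpha=m-1$, the kernel of $\theta$ has rank one. It is reflexive, so it is the pull-back of a line bundle on $\mathcal M$. On a general $C_z$ it is spanned by a constant vector. As $\mathcal M=E_n/P_3$ has Picard number one, this line bundle is trivial.

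We thus obtain a non-zero section of $E$. On each line the section is either zero or nowhere zero, so it vanishes nowhere on $X$. The quotient $E/\oh$ is uniform of rank $2m-1$, and so it splits. Then $E$ splits, a contradiction.

Therefore $F|_{C_z}\cong\cS$ and $Q|_{C_z}\cong\cS^\vee$ for all $z$. Since $H^0(\cS)=H^1(\cS)=0$, we have $E=p_*Q$. Since $\cS^\vee$ is simple, $Q$ is unique up to a line bundle from $X$. So $E$ is unique up to twist, and it is a twist of $E_{\lambda_n}$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
The thresholds of $E_7/P_7$ and $E_8/P_8$ remain undetermined. Proposition \ref{moment} gives no information once $\alpha+\beta>\dim C$. For example, it does not exclude the types $(1^a,0^b,(-1)^c)$ with $b\ge\dim C$. Nor do we classify the minimal bundles on $F_4/P_4$, or on $\QQ^N$ for $N\ge7$. On these quadrics some of them are not homogeneous \cite{FZ}.
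\end{remark}

\end{document}
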